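\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[Weighted inequalities via the divergence theorem]{Weighted geometric inequalities for hypersurfaces via the divergence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the inequality of Gir\~ao and Rodrigues that relates the weighted area, the area and the enclosed volume of a star-shaped mean convex hypersurface in Euclidean space. In place of the inverse mean curvature flow, the proof uses two applications of the divergence theorem, which also settle the equality case. The same argument gives the versions of the inequality for the sphere, the adS-Reissner-Nordstr\"om manifold and the hyperbolic space. We close with the case of outward minimizing hypersurfaces.
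\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb{R}^n$, $n\geq 2$, be a bounded domain with smooth boundary $\Sigma$. We write $\nu$ for the outward unit normal of $\Sigma$, $H$ for the sum of its principal curvatures, $|\Sigma|$ for its area, and $r$ for the distance to a fixed origin $O$. The divergence theorem, applied to the position vector, gives
\begin{equation}\label{basic}
\int_\Sigma r\,d\Sigma\geq n\Vol(\Omega);
\end{equation}
see Kwong \cite{Kwong} for a family of inequalities containing this one. In view of the isoperimetric inequality, one may hope to replace $n\Vol(\Omega)$ by the larger quantity $\omega_{n-1}(|\Sigma|/\omega_{n-1})^{n/(n-1)}$, where $\omega_{n-1}=|\mathbb{S}^{n-1}|$. Gir\~ao and Rodrigues \cite{GR} showed that this fails even for convex surfaces in $\mathbb{R}^3$, but that a fraction $(n-1)/n$ of the replacement can be made.

We call $\Sigma$ \emph{mean convex} if $H\geq 0$, and \emph{star-shaped} if it is the radial graph of a smooth function on a sphere centered at some point $p$. The point $p$ need not be $O$, and $O$ need not lie in $\Omega$. The following is the main theorem of \cite{GR}, where it is stated for $H>0$.

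\begin{theorem}\label{thm:rn}
Every star-shaped mean convex hypersurface $\Sigma\subset\mathbb{R}^n$ satisfies
\begin{equation}\label{rn}
\int_\Sigma r\,d\Sigma\geq\frac{n-1}{n}\,\omega_{n-1}\left(\frac{|\Sigma|}{\omega_{n-1}}\right)^{\frac{n}{n-1}}+\Vol(\Omega),
\end{equation}
with equality exactly for the spheres centered at $O$.
\end{theorem}

All earlier proofs known to us use the inverse mean curvature flow (IMCF). The one in \cite{GR} combines a monotone quantity with the long time existence and convergence theorem of Gerhardt \cite{Gerhardt} and Urbas \cite{Urbas}. Kwong and Wei \cite{KW} extended that argument to the weights $r^k$, and deduced from \eqref{rn} the Weinstock inequality for star-shaped mean convex domains. Recently, Gao, Wei and Zhou \cite{GWZ} proved \eqref{rn} for outward minimizing domains. They use the weak flow of Huisken and Ilmanen \cite{HI}, its calibration, and a Gauss--Green formula for divergence-measure fields.

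Our purpose is to show that no flow is needed. Let $B=\{r<R\}$ be the ball with $|\partial B|=|\Sigma|$, and write $t_+=\max\{t,0\}$. Then \eqref{rn} is the difference of the two estimates
\[
\int_\Sigma (r-R)_+\,d\Sigma\geq\Vol(\Omega\setminus B),
\qquad
\int_\Sigma (R-r)_+\,d\Sigma\leq\Vol(B\setminus\Omega),
\]
and each of them is one application of the divergence theorem. The complete proof is in Section \ref{sec:rn}, which can be read on its own.

The tools behind these estimates are known. The first estimate is a truncated form of \eqref{basic}. The second uses a unit extension of $\nu$ whose divergence has a sign, that is, a sub-calibration in the sense of De Philippis and Paolini \cite{DP}. Such fields are a standard way to show that a set is outward minimizing; see \cite[Proposition 2.6]{HW} for mean convex foliations, and \cite[Proposition 3.28]{CNP} for foliations by dilations in the Heisenberg group. That star-shaped strictly mean convex domains are outward minimizing is \cite[Corollary 3.8]{FM}. What we have not found in the literature is the splitting of \eqref{rn} along $\partial B$, which is the step that removes the flow.

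The method also works in the other ambient spaces treated in \cite{GR}. We begin with the sphere, where $r$ is the geodesic distance to $O$.

\begin{theorem}\label{thm:sn}
Let $\Sigma\subset\mathbb{S}^n$ be the smooth boundary of a convex domain $\Omega$ whose closure lies in the open hemisphere centered at $O$. Then
\[
\int_\Sigma\sin r\,d\Sigma\geq\int_\Omega\cos r\,d\Omega+\frac{n-1}{n}\,\omega_{n-1}\left(\frac{|\Sigma|}{\omega_{n-1}}\right)^{\frac{n}{n-1}},
\]
with equality exactly for the geodesic spheres centered at $O$.
\end{theorem}

In \cite[Theorem 1.3]{GR}, $\Sigma$ is strictly convex, so it bounds a convex domain \cite{dCW}, and $O$ is the center of the hemisphere swept out by the IMCF \cite{MS}. Since the flow moves strictly outward, this open hemisphere contains $\overline\Omega$. Hence Theorem \ref{thm:sn} includes that result.

Next, let $(S^{n-1},h_S)$ be a closed space form of curvature $\epsilon\in\{-1,0,1\}$ and volume $\vartheta_{n-1}$. Choose the constants $m,q,\kappa$ so that
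\[
F(s)=\epsilon+\kappa^2s^2-2ms^{2-n}+q^2s^{4-2n}
\]
vanishes at some $s_0>0$ and is positive on $(s_0,\infty)$. As in \cite{GR}, we write the adS-Reissner-Nordstr\"om manifold as $P=[0,\infty)\times S$ with the metric $dr^2+\lambda(r)^2h_S$, where $\lambda$ increases from $\lambda(0)=s_0$ and solves $\lambda'=\sqrt{F(\lambda)}$. Its boundary $\partial P$ is the horizon. A hypersurface in the interior of $P$ is called star-shaped if it is the graph of a smooth function on $S$.

\begin{theorem}\label{thm:ads}
Let $\Sigma\subset P$ be star-shaped and mean convex, and let $\Omega$ be the region between $\partial P$ and $\Sigma$. Then
\[
\int_\Sigma\lambda\,d\Sigma\geq\int_\Omega\lambda'\,d\Omega+\frac{n-1}{n}\,\vartheta_{n-1}\left(\frac{|\Sigma|}{\vartheta_{n-1}}\right)^{\frac{n}{n-1}}+\frac{s_0}{n}|\partial P|,
\]
with equality exactly for the slices $\{r\}\times S$.
\end{theorem}

In the hyperbolic space, as in $\mathbb{R}^n$, we do not need $\Sigma$ to be star-shaped with respect to the origin.

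\begin{theorem}\label{thm:hn}
Let $\Sigma\subset\mathbb{H}^n$ be mean convex and star-shaped with respect to some point. Then
\[
\int_\Sigma\sinh r\,d\Sigma\geq\int_\Omega\cosh r\,d\Omega+\frac{n-1}{n}\,\omega_{n-1}\left(\frac{|\Sigma|}{\omega_{n-1}}\right)^{\frac{n}{n-1}},
\]
with equality exactly for the geodesic spheres centered at $O$.
\end{theorem}

Finally, Gir\~ao and Rodrigues prove a second Euclidean inequality, for the weighted total mean curvature, by a separate flow argument \cite[Theorem 1.6]{GR}. When $p=O$, it turns out to follow from Theorem \ref{thm:rn}.

\begin{corollary}\label{cor:H}
If $\Sigma\subset\mathbb{R}^n$ is mean convex and star-shaped with respect to $O$, then
\[
\int_\Sigma r^2H\,d\Sigma\geq(n-1)\,\omega_{n-1}\left(\frac{|\Sigma|}{\omega_{n-1}}\right)^{\frac{n}{n-1}},
\]
with equality exactly for the spheres centered at $O$.
\end{corollary}

Unlike the four theorems above, this corollary is less general than its counterpart in \cite{GR}, which allows $p\neq O$.

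\section{A comparison with slices on warped product manifolds}\label{sec:warped}

This section is needed only for the curved ambient spaces. Given a closed Riemannian manifold $(N^{n-1},g_N)$, let $M=[a,b)\times N$ carry the metric $dr^2+\lambda(r)^2g_N$, where $\lambda$ is smooth, $\lambda(a)\geq0$, and $\lambda'>0$ on $(a,b)$. If $\lambda(a)>0$, then $\partial M=\{a\}\times N$. If $\lambda(a)=0$, we require $\{a\}\times N$ to be a single point at which the metric is smooth. Note that
\begin{equation}\label{divr}
\Div\partial_r=(n-1)\frac{\lambda'}{\lambda}>0\qquad\text{for } a<r<b.
\end{equation}

Let $\Omega\subset M$ be a relatively compact domain that contains $\partial M$ and is bounded in $M$ by a smooth hypersurface $\Sigma$. An \emph{outer sub-calibration} of $\Sigma$ is a smooth vector field $X$ on $M\setminus\Omega$ such that
\[
|X|=1,\qquad \Div X\geq0,\qquad X=\nu\ \text{ on }\Sigma.
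\]
Any unit extension $X$ of $\nu$ satisfies $\Div X=H$ on $\Sigma$, because there the normal contribution $\langle D_XX,X\rangle$ to the divergence vanishes.

\begin{lemma}\label{lem:graph}
Suppose that $\lambda''\geq0$ and that $\Omega=\{r<u(\theta)\}$ for a smooth function $u:N\to(a,b)$. If $\Sigma$ is mean convex, then it has an outer sub-calibration.
\end{lemma}

\begin{proof}
At the point $(u(\theta),\theta)$ write $\nu=\alpha(\theta)\partial_r+\lambda^{-1}Z(\theta)$, where $\alpha>0$, $Z$ is a vector field on $N$, and $\alpha^2+g_N(Z,Z)=1$. Define
\[
X(r,\theta)=\alpha(\theta)\partial_r+\lambda(r)^{-1}Z(\theta).
\]
This is a unit extension of $\nu$, and
\[
\lambda\Div X=(n-1)\lambda'(r)\,\alpha(\theta)+\Div_NZ(\theta).
\]
The right hand side is nondecreasing in $r$ and equals $\lambda H\geq0$ at $r=u(\theta)$. Hence $\Div X\geq0$ on $M\setminus\Omega$.
\end{proof}

\begin{proposition}\label{prop:key}
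If $\Sigma$ has an outer sub-calibration, then
\begin{equation}\label{warped}
\int_\Sigma\lambda\,d\Sigma\geq\int_\Omega\lambda'\,d\Omega+\frac{n-1}{n}|N|\left(\frac{|\Sigma|}{|N|}\right)^{\frac{n}{n-1}}+\frac{\lambda(a)^n}{n}|N|,
\end{equation}
with equality exactly when $\Sigma$ is a slice $\{r\}\times N$.
\end{proposition}

\begin{proof}
We first find a slice with the same area as $\Sigma$. Take $c<b$ with $\overline\Omega\subset\{r<c\}$. Integrating $\Div X\geq0$ over $\{r<c\}\setminus\Omega$ gives $|\Sigma|\leq\lambda(c)^{n-1}|N|$. Also $|\Sigma|>\lambda(a)^{n-1}|N|$: this is trivial if $\lambda(a)=0$, and otherwise follows by integrating \eqref{divr} over $\Omega$. So there is $R\in(a,c]$ such that $\rho=\lambda(R)$ satisfies $\rho^{n-1}|N|=|\Sigma|$. Let $B=\{r<R\}$.

Apply the divergence theorem to the Lipschitz fields $(\lambda-\rho)_+\partial_r$ on $\Omega$ and $(\rho-\lambda)_+X$ on $M\setminus\Omega$. The first vanishes on $B$ and the second has compact support, so
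\begin{align}
\int_\Sigma(\lambda-\rho)_+\,d\Sigma&\geq\int_{\Omega\setminus B}\big(\lambda'+(\lambda-\rho)\Div\partial_r\big)\geq\int_{\Omega\setminus B}\lambda',\label{w1}\\
\int_\Sigma(\rho-\lambda)_+\,d\Sigma&=\int_{B\setminus\Omega}\big(\lambda'\langle\partial_r,X\rangle-(\rho-\lambda)\Div X\big)\leq\int_{B\setminus\Omega}\lambda'.\label{w2}
\end{align}
Subtracting, we get
\[
\int_\Sigma\lambda\,d\Sigma-\rho^n|N|\geq\int_\Omega\lambda'-\int_B\lambda'=\int_\Omega\lambda'-\frac{\rho^n-\lambda(a)^n}{n}|N|,
\]
which is \eqref{warped}.

For a slice we have $\Omega=B$, and all terms in \eqref{w1} and \eqref{w2} vanish. Conversely, assume equality in \eqref{warped}. By \eqref{divr}, equality in \eqref{w1} forces the open set $\Omega\setminus\overline B$ to be empty. Equality in \eqref{w2} forces $X=\partial_r$ and $\Div X=0$ on the open set $\{a<r<R\}\setminus\overline\Omega$, which is then empty too, again by \eqref{divr}. Thus $\Omega=B$.
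\end{proof}

\section{Proofs of the theorems}

\subsection{The Euclidean space as ambient manifold}\label{sec:rn}

\begin{proof}[Proof of Theorem \ref{thm:rn}]
Let $\Sigma$ be star-shaped with respect to $p$. The dilations $p+t(\Sigma-p)$, $t\geq1$, foliate $\mathbb{R}^n\setminus\Omega$. Let $X$ be their outward unit normal, that is,
\[
X\big(p+t(y-p)\big)=\nu(y),\qquad y\in\Sigma,\ t\geq1.
\]
The divergence of the unit normal of a foliation is the mean curvature of the leaves, so $\Div X=H(y)/t\geq0$.

Define $R$ by $\omega_{n-1}R^{n-1}=|\Sigma|$ and let $B=\{r<R\}$. The divergence theorem for the Lipschitz field $(r-R)_+\partial_r$ on $\Omega$, together with $\langle\partial_r,\nu\rangle\leq1$, gives
\begin{equation}\label{e1}
\int_\Sigma(r-R)_+\,d\Sigma\geq\int_{\Omega\setminus B}\Big(1+(r-R)\frac{n-1}{r}\Big)\geq\Vol(\Omega\setminus B).
\end{equation}
The field $(R-r)_+X$ is Lipschitz and compactly supported on $\mathbb{R}^n\setminus\Omega$, whose outward normal is $-\nu=-X$. For this field the divergence theorem gives
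\begin{equation}\label{e2}
\int_\Sigma(R-r)_+\,d\Sigma=\int_{B\setminus\Omega}\big(\langle\partial_r,X\rangle-(R-r)\Div X\big)\leq\Vol(B\setminus\Omega).
\end{equation}
Subtracting \eqref{e2} from \eqref{e1}, we find
\[
\int_\Sigma r\,d\Sigma-R|\Sigma|\geq\Vol(\Omega)-\Vol(B)=\Vol(\Omega)-\frac{1}{n}R|\Sigma|.
\]
Since $R|\Sigma|=\omega_{n-1}(|\Sigma|/\omega_{n-1})^{n/(n-1)}$, this is \eqref{rn}.

If $\Sigma$ is a sphere centered at $O$, then $\Omega=B$ and all terms in \eqref{e1} and \eqref{e2} vanish. Conversely, equality in \eqref{rn} implies equality throughout \eqref{e1} and \eqref{e2}. The middle integrand in \eqref{e1} exceeds $1$ on the open set $\Omega\setminus\overline B$, so this set is empty. Equality in \eqref{e2} gives $X=\partial_r$ and $\Div X=0$ on the open set $\{0<r<R\}\setminus\overline\Omega$. As $\Div\partial_r=(n-1)/r>0$, this set is empty as well. Therefore $\Omega=B$.
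\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:H}]
Put $w=\langle\partial_r,\nu\rangle$, so that $0<w\leq1$. The tangential divergence of $r^2\partial_r$ along $\Sigma$ is $r(n-w^2)$. By the first variation formula and the identity $\int_\Sigma rw\,d\Sigma=n\Vol(\Omega)$,
\begin{align*}
\int_\Sigma r^2H\,d\Sigma&\geq\int_\Sigma r^2Hw\,d\Sigma=\int_\Sigma r(n-w^2)\,d\Sigma\\
&\geq\int_\Sigma r(n-w)\,d\Sigma=n\left(\int_\Sigma r\,d\Sigma-\Vol(\Omega)\right).
\end{align*}
Theorem \ref{thm:rn} now gives the inequality, and shows that equality can hold only for spheres centered at $O$. On those spheres $w=1$, so equality does hold.
\end{proof}

\subsection{The sphere as ambient manifold}

\begin{proof}[Proof of Theorem \ref{thm:sn}]
The open hemisphere $M$ centered at $O$ is the warped product with $N=\mathbb{S}^{n-1}$ and $\lambda=\sin r$ on $[0,\pi/2)$. The central projection $G:M\to\mathbb{R}^n$ is a diffeomorphism taking geodesics to lines, so $G$ and $G^{-1}$ preserve convexity. The dilations of $G(\Sigma)$ by factors $t\geq1$ about a point of $G(\Omega)$ foliate $\mathbb{R}^n\setminus G(\Omega)$. Their preimages foliate $M\setminus\Omega$ by smooth boundaries of convex domains, and these have nonnegative mean curvature. The outward unit normal of this foliation is therefore an outer sub-calibration of $\Sigma$, and Proposition \ref{prop:key} applies.
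\end{proof}

\subsection{The adS-Reissner-Nordstr\"om and hyperbolic spaces as ambient manifolds}

\begin{proof}[Proof of Theorem \ref{thm:ads}]
We have $\lambda''=F'(\lambda)/2$, and the function
\[
\tfrac12s^{n-1}F'(s)=\kappa^2s^n+(n-2)\big(m-q^2s^{2-n}\big)
\]
is nondecreasing. It is nonnegative at $s_0$, since $F(s_0)=0$ and $F>0$ on $(s_0,\infty)$. Thus $\lambda''\geq0$, and Lemma \ref{lem:graph} provides an outer sub-calibration. The result follows from Proposition \ref{prop:key}, because $\lambda(0)^n\vartheta_{n-1}=s_0|\partial P|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hn}]
In polar coordinates about any point, $\mathbb{H}^n$ is the warped product with $N=\mathbb{S}^{n-1}$ and the convex function $\lambda=\sinh r$. Apply Lemma \ref{lem:graph} in polar coordinates about the point with respect to which $\Sigma$ is star-shaped. Then apply Proposition \ref{prop:key} in polar coordinates about $O$.
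\end{proof}

\section{Outward minimizing hypersurfaces}

A bounded smooth domain $\Omega\subset\mathbb{R}^n$ is \emph{outward minimizing} if every bounded set containing it has perimeter at least $|\Sigma|$. For $n\geq3$, the next statement is the case $k=1$ of \cite[Proposition 3.1]{GWZ}. We show that it does not require a flow either.

\begin{proposition}
The conclusion of Theorem \ref{thm:rn} holds for the boundary $\Sigma$ of every bounded smooth outward minimizing domain $\Omega$.
\end{proposition}

\begin{proof}
Estimate \eqref{e1} holds for every $\Omega$, so we only need another argument for the bound in \eqref{e2}. Let $B_s=\{r<s\}$. The boundary of $\Omega\cup B_s$ lies in $(\Sigma\setminus B_s)\cup(\partial B_s\setminus\overline\Omega)$, and its perimeter is at least $|\Sigma|$. Hence
\begin{equation}\label{slice}
|\Sigma\cap B_s|\leq|\partial B_s\setminus\overline\Omega|.
\end{equation}
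Integrating over $s\in(0,R)$ gives $\int_\Sigma(R-r)_+\,d\Sigma\leq\Vol(B\setminus\Omega)$, and \eqref{rn} follows as before.

Suppose that equality holds in \eqref{rn}. Then $\Omega\subset B$ by \eqref{e1}, and \eqref{slice} is an equality for almost every $s<R$. For such $s$, the set $\Omega\cup B_s$ has least perimeter among bounded sets containing $\Omega$. If $\partial B_s\setminus\overline\Omega$ were nonempty, pushing a small piece of it inward would lower that perimeter. So $\partial B_s\subset\overline\Omega$ for almost every $s<R$, and $\Omega=B$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CNP} A. Cesaroni, M. Novaga and P. Pozzi, \emph{A semi-discrete scheme for horizontal mean curvature flow in the Heisenberg group}, arXiv:2610.20054.

\bibitem{DP} G. De Philippis and E. Paolini, \emph{A short proof of the minimality of Simons cone}, Rend. Semin. Mat. Univ. Padova \textbf{121} (2009), 233--241.

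\bibitem{dCW} M. P. do Carmo and F. W. Warner, \emph{Rigidity and convexity of hypersurfaces in spheres}, J. Differential Geom. \textbf{4} (1970), 133--144.

\bibitem{FM} M. Fogagnolo and L. Mazzieri, \emph{Minimising hulls, $p$-capacity and isoperimetric inequality on complete Riemannian manifolds}, J. Funct. Anal. \textbf{283} (2022), 109638.

\bibitem{GWZ} C. Gao, Y. Wei and R. Zhou, \emph{Weinstock inequalities for outward-minimizing domains}, arXiv:2608.11841.

\bibitem{Gerhardt} C. Gerhardt, \emph{Flow of nonconvex hypersurfaces into spheres}, J. Differential Geom. \textbf{32} (1990), 299--314.

\bibitem{GR} F. Gir\~ao and D. Rodrigues, \emph{Weighted geometric inequalities for hypersurfaces in sub-static manifolds}, Bull. Lond. Math. Soc. \textbf{52} (2020), 121--136; arXiv:1902.07335.

\bibitem{HW} B. Harvie and Y.-K. Wang, \emph{A rigidity theorem for asymptotically flat static manifolds and its applications}, arXiv:2305.08570.

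\bibitem{HI} G. Huisken and T. Ilmanen, \emph{The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom. \textbf{59} (2001), 353--437.

\bibitem{Kwong} K.-K. Kwong, \emph{An extension of Hsiung--Minkowski formulas and some applications}, J. Geom. Anal. \textbf{26} (2016), 1--23.

\bibitem{KW} K.-K. Kwong and Y. Wei, \emph{Geometric inequalities involving three quantities in warped product manifolds}, arXiv:2303.00930.

\bibitem{MS} M. Makowski and J. Scheuer, \emph{Rigidity results, inverse curvature flows and Alexandrov--Fenchel type inequalities in the sphere}, Asian J. Math. \textbf{20} (2016), 869--892.

\bibitem{Urbas} J. Urbas, \emph{On the expansion of starshaped hypersurfaces by symmetric functions of their principal curvatures}, Math. Z. \textbf{205} (1990), 355--372.

\end{thebibliography}

\end{document}
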